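\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\title{A short proof of the relative Kazhdan--Lusztig isomorphism for $GL_{2n}/Sp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

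\begin{document}
\maketitle

\begin{abstract}
Shtotland identified the affine Hecke module of Iwahori invariant functions on $X=GL_{2n}/Sp_{2n}$ with the equivariant $K$-theory of a relative Steinberg variety, and obtained parallel statements for the finite and affine Weyl groups. We give a short proof of all these statements. On the $p$-adic side, a presentation of the module follows from Gaussian elimination and an induction in the finite Hecke algebra, without boundary degenerations. On the dual side, we write the dual Hamiltonian space as the variety of pairs of matrices with $\e^2=0$ and $\e x+x\e=1$. Every convolution we need is then transverse and is computed by one formula.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with ring of integers $\fo$, uniformizer $u$ and residue field of size $q_F$. We take $G=GL_{2n}(F)$, with its upper triangular Borel subgroup $B$ and its standard Iwahori subgroup $I\supset B(\fo)$. The Weyl group is $W=S_{2n}$ and the extended affine Weyl group is $W_{aff}$. We write $H_q$ for the generic affine Hecke algebra over $R=\C[v^{\pm1}]$, where $q=v^2$.

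The dual group $G^\vee=GL_{2n}(\C)$ has Lie algebra $\fg^\vee$ and flag variety $\B$. Put $\tilde N=T^*\B$ and $St=\tilde N\times_{\fg^{\vee*}}\tilde N$. An element $z\in\C^\times$ scales $\fg^{\vee*}$ by $z^2$. All homology and $K$-groups have complex coefficients. The classical result is the following.

\begin{theorem}[\cite{KL,CG}]\label{classic}
With the convolution product, there are algebra isomorphisms
\[
\Phi_f:H^{BM}_{top}(St)\to\C[W],\quad
\Phi_a:K^{G^\vee}(St)\to\C[W_{aff}],\quad
\Phi_{KL}:K^{G^\vee\times\C^\times}(St)\to H_q .
\]
\end{theorem}

Now let $X=GL_{2n}/Sp_{2n}$. The sets $B\backslash X$ and $I\backslash X$ carry actions of $W$ and $W_{aff}$, defined in \cite{Kn} and \cite{Sh1}. The space $S(X)^I$ of compactly supported $I$ invariant functions has a generic version $M_q$, an $H_q$ module defined in \cite{Sh1} and recalled in Section \ref{s5}.

The relative Langlands dual of $T^*X$ in the sense of \cite{BZSV} is built from the subgroup $H\subset G^\vee$ of matrices $\left(\begin{smallmatrix}g&a\\0&g\end{smallmatrix}\right)$ with $n\times n$ blocks, and from the functional $\psi=\operatorname{tr}(a)$ on its Lie algebra $\fh$. This dual space and the associated relative Steinberg variety are
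\[
M^\vee=\{(gH,\phi)\in G^\vee/H\times\fg^{\vee*}:(g^{-1}\phi)|_{\fh}=\psi\},
\qquad \Lambda=M^\vee\times_{\fg^{\vee*}}\tilde N .
\]
The three algebras of Theorem \ref{classic} act by convolution on the corresponding groups of $\Lambda$. Write $sgn_f$ for the pullback of the sign character $sgn$ along $W_{aff}\to W$, and $IM(\cdot)$ for the twist of a module by the Iwahori--Matsumoto involution. Our aim is a simpler proof of the main theorem of \cite{Sh2}.

\begin{theorem}[Shtotland]\label{main}\leavevmode
\begin{enumerate}
\item The variety $\Lambda$ has exactly $\#(B\backslash X)$ irreducible components.
\item $H^{BM}_{top}(\Lambda)\otimes sgn\cong\C[B\backslash X]$ as modules, compatibly with $\Phi_f$.
\item $K^{G^\vee}(\Lambda)\otimes sgn_f\cong\C[I\backslash X]$ as modules, compatibly with $\Phi_a$.
\item $IM(K^{G^\vee\times\C^\times}(\Lambda))\cong M_q$ as modules, compatibly with $\Phi_{KL}$.
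\end{enumerate}
\end{theorem}

\begin{Remark}
Parts 1 and 2 are tied to conjectures of Finkelberg, Ginzburg and Travkin \cite{FGT}. Later work on those conjectures includes \cite{KS}, which uses the Fourier--Sato transform, and \cite{BFT}, which starts from a relative derived Satake equivalence. We know of no proof of parts 3 and 4 other than the one in \cite{Sh2}.
\end{Remark}

\subsection{Methods of proof}

We keep the outline of \cite{Sh2}. The open Borel orbit on $X$ and the component of $\Lambda$ over the smallest orbit give cyclic vectors, and these satisfy the same relations. The shape of the relations, the filtration of $\Lambda$ by orbits and the specialization to $q=1$ also come from that paper. None of its results is assumed, and its three laborious steps are replaced as follows.

First, \cite{Sh2} finds the relations of $M_q$ through the boundary degeneration of $X$, the Bernstein morphism and galleries in the Bruhat--Tits building. We check the relations directly, and show that they suffice by a short induction (Section \ref{s5}).

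Second, \cite{Sh2} checks the main relation in $K$-theory on an open stratum, by an appeal to symmetry, and removes the lower terms by a computation with the Bernstein relations. We conjugate $\Phi_{KL}$ by a line bundle. After that, both sides of the relation equal $[\cO_{Z_2}]-[\cO_C]$ for the same explicit smooth varieties $C\subset Z_2$, and there are no lower terms to remove (Corollary \ref{georel}). The same computation serves for Borel--Moore homology.

Third, \cite{Sh2} describes the $K$-theory of $\Lambda$ by constructing a cellular fibration over the flag variety of $GL_n$. We only observe that different strata are annihilated by different prime ideals, which forces the boundary maps to vanish (Proposition \ref{filtration}).

Several ingredients are known in other settings. The normal form in Proposition \ref{strata} is a case of \cite{BoR}. The symmetric normalization of the convolution kernels follows \cite{L2,BeR}. Lemma \ref{square} is a family version of a Temperley--Lieb identity for the Springer fiber of type $(2,2)$; compare \cite{CK}. The equality $Iy_0=B(\fo)y_0$ used in Lemma \ref{frel} is a standard step in computing spherical functions \cite{Sa}. The finite Hecke module on matchings is studied in \cite{RV}. We prove what we use of all of these.

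\subsection{Structure of the paper}

Section \ref{s2} fixes normalizations and proves the convolution formula. Section \ref{s3} contains the geometry of $\Lambda$ and part 1 of Theorem \ref{main}. Part 2 is deduced in Section \ref{s4}. Section \ref{s5} gives the presentation of $M_q$, and Section \ref{s6} proves parts 4 and 3.

\section{Preliminaries}\label{s2}

This section sets up the two sides and lists the standard facts that we quote.

\subsection{The Hecke algebra}

Let $s_j=(j,j+1)$ and $T_j=T_{s_j}$, so that $(T_j-q)(T_j+1)=0$. Let $t_k=\operatorname{diag}(u,\dots,u,1,\dots,1)$, with $k$ entries equal to $u$. The Bernstein elements $\theta_1,\dots,\theta_{2n}$ are defined by $\theta_1\cdots\theta_k=v^{-k(2n-k)}T_{t_k}$. Together with their inverses they generate a Laurent polynomial ring $\Theta$ over $R$. The algebra $H_q$ is generated by $\Theta$ and the $T_j$, and (see \cite[\S3]{L1})
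\begin{equation}\label{bern}
T_j\theta_{j+1}T_j=q\theta_j,\qquad T_j\theta_k=\theta_kT_j\ \ (k\ne j,j+1),\qquad T_jg-s_j(g)T_j\in\Theta\ \ (g\in\Theta).
\end{equation}
The involution $IM$ sends $T_j$ to $-qT_j^{-1}=q-1-T_j$ and $\theta_k$ to $\theta_k^{-1}$.

\subsection{A matrix description of $\Lambda$}

The group $H$ is the centralizer of $\e_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Hence $G^\vee/H$ is the variety $Y$ of matrices $\e$ with $\ker\e=\operatorname{im}\e$. Identify $\fg^{\vee*}$ with $\fg^\vee$ by the trace form. For $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the conditions $x|_\fh=\psi$ and $\e_0x+x\e_0=1$ both say that $c=1$ and $a+d=0$. Therefore
\[
\Lambda=\{(\e,x,V_\bullet)\in Y\times\fg^\vee\times\B:\ \e x+x\e=1,\quad xV_k\subset V_{k-1}\text{ for all }k\}.
\]
The group $\C^\times$ acts by $(\e,x)\mapsto(z^{-2}\e,z^2x)$, and $v$ is its character $z$. ``Invariant'' will mean stable under $G^\vee\times\C^\times$. Let $\tau:\Lambda\to Y\times\B$ be the projection.

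\begin{Remark}
Our formulas differ from those printed in \cite{Sh2} by the factor $q$ in $IM(T_j)$ and by the sign of the weight of $\e$. These are forced by the quadratic relation and by the equation of $M^\vee$ respectively.
\end{Remark}

\subsection{The convolution construction}

Let $L_k=V_k/V_{k-1}$ be the tautological line bundles. A \emph{$j$-line} in $\B$, $Y\times\B$ or $\Lambda$ is a projective line obtained by varying $V_j$ and nothing else. The operator $x$ induces a map
\[
\sigma_j:L_{j+1}\to L_j .
\]
It vanishes exactly where $xV_{j+1}\subset V_{j-1}$, so its zero locus is a union of $j$-lines. The component $St_j\subset St$ attached to $s_j$ consists of the triples $(V'_\bullet,V_\bullet,x)$ such that the two flags lie on one $j$-line and $\sigma_j=0$.

We normalize Theorem \ref{classic} as in \cite{Sh2}, following \cite[\S7.6]{CG}. Under $\Phi_{KL}$, the element $\theta_k$ is the bundle $L_k$ on the diagonal, and $T_j+1$ is $-q$ times the bundle $L_jL_{j+1}^{-1}$ of relative one-forms on $St_j$. The map $\Phi_a$ is the specialization at $v=1$. Under $\Phi_f$, the element $s_j+1$ is $-[St_j]$. (This last minus sign comes from complex orientations and plays no role below.)

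Let primes refer to $V'_\bullet$. On $St_j$ we have $L'_k=L_k$ for $k\neq j,j+1$, and $L'_jL'_{j+1}=L_jL_{j+1}$. Hence conjugation by $\prod_kL_k^{-k}$ turns $L_jL_{j+1}^{-1}$ into $L'_jL_{j+1}^{-1}$, for all $j$ at once. (If the one-forms are taken along the other factor, conjugation by the inverse gives the same result.) The natural map $L'_j\to L_{j+1}$ has a simple zero along the diagonal $\Delta\subset St_j$ and no other zero, so $L'_jL_{j+1}^{-1}=\cO_{St_j}(-\Delta)$.

Let $U_j$ denote convolution with $\cO_{St_j}(-\Delta)$. Twisting by an inner automorphism does not change the isomorphism class of a module. So $IM(K^{G^\vee\times\C^\times}(\Lambda))$ is isomorphic to the module
\begin{equation}\label{action}
\cK=K^{G^\vee\times\C^\times}(\Lambda),\qquad \theta_k\text{ acts by }L_k^{-1}\otimes(\cdot),\qquad T_j\text{ acts by }q(1+U_j).
\end{equation}

\begin{defn}
A smooth invariant locally closed subvariety $Z\subset\Lambda$ is \emph{$j$-transverse} if $\sigma_j|_Z$ is transverse to the zero section, and the map that forgets $V_j$ is an embedding on its zero locus $C$. We call $C$, which may be empty, the \emph{$j$-divisor} of $Z$. The union $Z'$ of the $j$-lines through $C$ is the \emph{$j$-sweep} of $Z$. It is a $\p^1$-bundle over $C$, and it is closed if $Z$ is.
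\end{defn}

\begin{lemma}\label{sweep}
If $Z$ is closed and $j$-transverse, then
\[
U_j[\cO_Z]=[\cO_{Z'}]-[\cO_C],\qquad [St_j]*[Z]=[Z'].
\]
Both operators commute with restriction over an invariant open subset of $Y\times\B$ that is a union of $j$-lines, and the same formulas hold over such a subset.
\end{lemma}

\begin{proof}
Let $r',r:M^\vee\times St_j\to M^\vee\times\tilde N$ be the projections that keep $V'_\bullet$ and $V_\bullet$ respectively. By the definition of convolution and the projection formula, $U_j$ is $r'_*(\cO(-\Delta)\otimes r^*(\cdot))$, with derived functors, and convolution with $[St_j]$ is $r'_*r^*$.

The map $r$ is a $\p^1$-bundle over the smooth divisor $\sigma_j=0$, which $Z$ meets transversally. So $r^*$ takes $\cO_Z$ and $[Z]$ to the structure sheaf and the fundamental class of $r^{-1}(C)$. The map $r'$ sends $r^{-1}(C)$ isomorphically onto $Z'$, and sends the divisor $\Delta$ in it onto $C$. This gives the formulas. An open set as in the statement has the same preimage under $r$ and $r'$, which gives the last claim.
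\end{proof}

\subsection{Three facts on equivariant $K$-theory}

Let $\Gamma$ be a complex linear algebraic group. We use the following facts from \cite[\S\S5.2, 5.4]{CG}.
\begin{enumerate}
\item[(K1)] For a closed $\Gamma$ stable subvariety $Z$ of a quasi-projective $\Gamma$ variety $S$, there is an exact sequence
\[
K_1^\Gamma(S\setminus Z)\to K^\Gamma(Z)\to K^\Gamma(S)\to K^\Gamma(S\setminus Z)\to0 .
\]
Its maps commute with tensoring by equivariant line bundles on $S$.
\item[(K2)] Pullback along an equivariant affine bundle is an isomorphism on $K^\Gamma$.
\item[(K3)] For a closed subgroup $\Gamma'$, the ring $K^\Gamma(\Gamma/\Gamma')$ is the representation ring of the quotient of $\Gamma'$ by its unipotent radical.
\end{enumerate}

\section{Orbits and irreducible components}\label{s3}

Here we index both sides by matchings, which gives part 1 of Theorem \ref{main}. We then compute the sweeps needed for the other parts.

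A \emph{matching} $m$ is a partition of $\{1,\dots,2n\}$ into pairs, and $m(k)$ denotes the partner of $k$. The group $W$ permutes the matchings. Let $m_0$ be the matching with pairs $\{2i-1,2i\}$.

\subsection{Counting components}

View $X$ as the set of invertible alternating matrices, with the action $g\cdot y=gyg^t$.

\begin{lemma}\label{gauss}
Each $I$ orbit on $X$ contains exactly one monomial matrix whose nonzero entries above the diagonal are powers of $u$. Each $B$ orbit contains exactly one monomial matrix whose nonzero entries above the diagonal equal $1$.
\end{lemma}

\begin{proof}
Among the entries of $y$ of least valuation, choose $y_{ab}$ with $a+b$ maximal. For $B$, choose among all nonzero entries instead. The ratio $y_{lb}/y_{ab}$ is integral, and is divisible by $u$ when $l>a$. For $B$, it is zero when $l>a$. So we can use row $a$ to clear the rest of column $b$ by an element of $I$, respectively $B$. In the same way row $b$ clears column $a$. Continue with the remaining indices, and then rescale by a diagonal matrix. Uniqueness follows from the Bruhat decompositions $G=\bigsqcup_{w\in W_{aff}}IwI^t=\bigsqcup_{w\in W}BwB^t$.
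\end{proof}

On these representatives, the actions of $W$ and $W_{aff}$ in Theorem \ref{main} are $y\mapsto wyw^t$, with the signs of the entries ignored. In particular, $B\backslash X$ is the $W$-set of matchings.

\begin{defn}
A \emph{normal basis} of type $m$ for $(\e,V_\bullet)\in Y\times\B$ is a basis with $V_k=\langle e_1,\dots,e_k\rangle$ for all $k$, and $\e e_a=e_b$ for each pair $\{a<b\}$ of $m$. The points that have such a basis form an invariant $G^\vee$ orbit $O_m$. Put $\Lambda_m=\tau^{-1}(O_m)$.
\end{defn}

\begin{prop}\label{strata}
The variety $\Lambda$ is the disjoint union of the $\Lambda_m$. The map $\Lambda_m\to O_m$ is an affine bundle whose rank is the codimension of $O_m$ in $Y\times\B$.
\end{prop}

\begin{proof}
Let $(\e,V_\bullet)\in Y\times\B$. The spaces $V_k\cap\ker\e$ and $\e V_k$ form two complete flags in $\ker\e$, with repetitions. Their dimensions add up to $k$, so exactly one of them grows at each step. Choose a basis of $\ker\e$ adapted to both flags. If a basis vector enters the first flag at step $b$ and the second at step $a$, call it $e_b$ and choose $e_a\in V_a$ with $\e e_a=e_b$. This gives a basis adapted to $V_\bullet$. The ordered pairs $(a,b)$ are determined by the numbers $\dim(\e V_k\cap V_l)$, so the $O_m$ are distinct.

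Suppose that $(\e,x,V_\bullet)\in\Lambda$. Then $xe_b=e_a-\e xe_a$, and so
\begin{equation}\label{coef}
e_a\text{ has coefficient }1\text{ in }xe_b .
\end{equation}
This forces $a<b$, so the basis is normal. Conversely, a normal basis gives a point of $\Lambda$ by
\begin{equation}\label{basept}
xe_b=e_a,\qquad xe_a=0\qquad\text{for each pair }\{a<b\}.
\end{equation}

Finally, a nonempty fiber of $\tau$ is a translate of $(\fh_\e+\mathfrak b)^\perp$, where $\fh_\e$ and $\mathfrak b$ are the stabilizers of $\e$ and $V_\bullet$ in $\fg^\vee$. Its dimension is the codimension of the orbit.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
The $\Lambda_m$ are smooth and irreducible, and all have dimension $\dim(Y\times\B)$. So their closures $\ov\Lambda_m$ are the components of $\Lambda$. By Lemma \ref{gauss}, the matchings also index $B\backslash X$.
\end{proof}

Let $\Lambda_{\le d}$ be the union of the $\Lambda_m$ with $\dim O_m\le d$. It is closed. The $j$-lines through an orbit fill out a set of dimension at most one more. Hence $U_j$ and convolution with $[St_j]$ take classes coming from $\Lambda_{\le d}$ to classes coming from $\Lambda_{\le d+1}$.

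Write $\Lambda_0=\Lambda_{m_0}$. A normal basis shows that $\Lambda_0$ is cut out in $\Lambda$ by the conditions $\e V_{2i}\subset V_{2i}$ for all $i$, so it is closed. By \eqref{coef}, the maps $\sigma_{2i-1}$ have no zeros on $\Lambda_0$.

\subsection{Passing between components}

Call $j$ an \emph{ascent} of $m$ if $m(j+1)>\max(j+1,m(j))$.

\begin{lemma}\label{ascent}
Let $j$ be an ascent of $m$, and put $m'=s_jm$ and $d=\dim O_m$. Then $\dim O_{m'}=d+1$ and $\Lambda_m$ is $j$-transverse. Modulo classes coming from $\Lambda_{\le d}$,
\[
U_j[\cO_{\ov\Lambda_m}]\equiv[\cO_{\ov\Lambda_{m'}}],\qquad [St_j]*[\ov\Lambda_m]\equiv[\ov\Lambda_{m'}].
\]
\end{lemma}

\begin{proof}
Take $(\e,V_\bullet)\in O_m$ with a normal basis, and let $b=m(j+1)$. For $t\in\C$, replace $e_{j+1}$ by $e_{j+1}+te_j$ and $e_b$ by $e_b+t\e e_j$. The result is again a normal basis for $(\e,V_\bullet)$, because $\e e_j$ is $0$ or $e_{m(j)}$, and $m(j)<b$. Exchanging its vectors in places $j$ and $j+1$ gives a normal basis of type $m'$ for a point $(\e,V^t_\bullet)$. These points are all the other points of the $j$-line through $(\e,V_\bullet)$. So $O_m\sqcup O_{m'}$ is a bundle of $j$-lines with section $O_m$. In particular $\dim O_{m'}=d+1$, and forgetting $V_j$ is an embedding on $O_m$.

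Let $A$ and $A^t$ be the fibers of $\tau$ over $(\e,V_\bullet)$ and $(\e,V^t_\bullet)$, viewed as affine subspaces of $\fg^\vee$. By Proposition \ref{strata}, $\dim A^t=\dim A-1$. The map $\sigma_j$ is an affine function on $A$. Its zero set contains the point \eqref{basept}, for which $xe_{j+1}=0$, and it is contained in $A^t$. So this zero set is a hyperplane of $A$ and equals $A^t$. Thus $\Lambda_m$ is $j$-transverse, and its $j$-sweep is $C\sqcup\Lambda_{m'}$, where $C\subset\Lambda_m$ is the $j$-divisor.

Now remove from $Y\times\B$ the $j$-lines that meet $\ov O_m\setminus O_m$. They form a closed invariant set of dimension at most $d$, disjoint from $O_m\sqcup O_{m'}$. Over the complement $\Lambda_m$ is closed, so Lemma \ref{sweep} applies. It shows that the two sides of each congruence agree on $\Lambda\setminus\Lambda_{\le d}$.
\end{proof}

Let $D$ be the set of words
\[
w=c_nc_{n-1}\cdots c_2,\qquad c_k=s_{a_k}s_{a_k+1}\cdots s_{2k-2},\qquad 1\le a_k\le 2k-1,
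\]
where $c_k$ is empty if $a_k=2k-1$. We write $\ell(w)$ for the number of letters and $T_w$ for the corresponding product of the $T_j$.

\begin{lemma}\label{words}
The map $w\mapsto wm_0$ is a bijection from $D$ to the set of matchings. When the letters of $w$ are applied to $m_0$ from right to left, each acts at an ascent.
\end{lemma}

\begin{proof}
Consider a matching that contains the pairs $\{2i-1,2i\}$ for all $i\geq k$. The word $c_k$ slides the partner of $2k$ from place $2k-1$ down to place $a_k$, and keeps the other indices in order. At each step $m(j+1)=2k$, which exceeds both $j+1$ and $m(j)$. By induction on $k$, the matching $c_k\cdots c_2m_0$ runs exactly once through the matchings that contain $\{2i-1,2i\}$ for all $i>k$.
\end{proof}

\subsection{Relations for the smallest component}

Let $j$ be even, with $2\le j\le 2n-2$. Then $j$ is an ascent of $m_0$, so $\Lambda_0$ is $j$-transverse. Let $C_0$ be its $j$-divisor and $Z_1$ its $j$-sweep. Both are smooth and closed.

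\begin{lemma}\label{square}
The variety $Z_1$ is $(j-1)$-transverse and $(j+1)$-transverse, with the same divisor $C$ and the same sweep $Z_2$ in both cases.
\end{lemma}

\begin{proof}
At a point of $Z_1$, the operators $\e$ and $x$ act on the four dimensional space $E=V_{j+2}/V_{j-2}$. Let $E_1\subset E_2\subset E_3$ be the images of $V_{j-1}\subset V_j\subset V_{j+1}$ in $E$.

At a point of $C_0$ we have $xE_3\subset E_1$, so $x^2E_3=0$. Also $E=E_3+\e E_3$, and $x^2$ commutes with $\e$ because $\e x+x\e=1$. Hence $x^2=0$ on $E$. The same equation then shows that the kernel and the image of $x$ on $E$ are the same plane $P$. It follows that
\[
E_1=xE_3\ \subset\ P\ \subset\ E_3=x^{-1}E_1 .
\]
These conclusions do not involve $E_2$, so they hold on all of $Z_1$.

On $Z_1$, the map $\sigma_{j-1}$ vanishes when $xE_2=0$, and $\sigma_{j+1}$ vanishes when $xE\subset E_2$. Both conditions define the locus $C=\{E_2=P\}$. On each $j$-line both maps are sections of a line bundle of degree one with a single zero, so they vanish transversally. Since $E_1$ and $E_3$ determine each other by the displayed formulas, forgetting either one is an embedding on $C$.

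It remains to compare the sweeps. Fix $\e$, $x$ and the $V_k$ with $|k-j|>1$ as in some point of $C_0$. For every line $l\subset P$, the flag $l\subset l+\e l\subset x^{-1}l$ gives a point of $C_0$. So $l\subset P\subset x^{-1}l$ gives a point of $C$. Hence, over the fixed data, both sweeps consist of all flags in $E$ with $E_2=P$.
\end{proof}

\begin{cor}\label{georel}
For odd $k$ and even $j$ between $1$ and $2n-1$,
\[
U_k[\cO_{\Lambda_0}]=0,\qquad U_{j-1}U_j[\cO_{\Lambda_0}]=U_{j+1}U_j[\cO_{\Lambda_0}].
\]
The same identities hold for $[\Lambda_0]\in H^{BM}_{top}(\Lambda)$, with convolution by $[St_l]$ in place of $U_l$.
\end{cor}

\begin{proof}
For odd $k$, the map $\sigma_k$ has no zeros on $\Lambda_0$ or on $C_0\subset\Lambda_0$. So $U_k$ kills both structure sheaves, and $[St_k]*[\Lambda_0]=0$. Lemmas \ref{sweep} and \ref{square} now give
\[
U_{j\pm1}U_j[\cO_{\Lambda_0}]=U_{j\pm1}\big([\cO_{Z_1}]-[\cO_{C_0}]\big)=[\cO_{Z_2}]-[\cO_C],
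\]
and likewise $[St_{j\pm1}]*[St_j]*[\Lambda_0]=[Z_2]$.
\end{proof}

\section{Borel--Moore homology as a $W$ module}\label{s4}

The second part of the theorem can now be read off.

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
By Lemmas \ref{ascent} and \ref{words}, convolving $[\Lambda_0]$ along a word $w\in D$ gives $[\ov\Lambda_{wm_0}]$ plus a combination of components over orbits of smaller dimension. So $[\Lambda_0]$ generates $H^{BM}_{top}(\Lambda)$.

By Corollary \ref{georel}, $s_{2i-1}[\Lambda_0]=-[\Lambda_0]$ and $s_{2i-1}s_{2i}[\Lambda_0]=s_{2i+1}s_{2i}[\Lambda_0]$. So in $H^{BM}_{top}(\Lambda)\otimes sgn$ the generator is fixed by the elements $s_{2i-1}$ and $s_{2i}s_{2i+1}s_{2i-1}s_{2i}$. The former exchange the two members of a pair of $m_0$, and the latter exchange two adjacent pairs. Together they generate the stabilizer of $m_0$. We obtain a surjection $\C[B\backslash X]\to H^{BM}_{top}(\Lambda)\otimes sgn$ of $W$ modules. The dimensions agree by part 1.
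\end{proof}

\section{Iwahori orbits and the module $M_q$}\label{s5}

The goal of this section is a presentation of $M_q$. We first recall its definition from \cite{Sh1}, as written out for our $X$ in \cite[\S5]{Sh2}. It is the free $R$ module with basis $1_y$, for $y\in I\backslash X$. The elements of length zero in $W_{aff}$ permute this basis. An affine simple reflection $s$ acts by
\begin{equation}\label{rule}
T_s1_y=\begin{cases}
q1_y& sy=y,\\
1_{sy}& l_\sigma(sy)>l_\sigma(y),\\
(q-1)1_y+q1_{sy}& l_\sigma(sy)<l_\sigma(y).
\end{cases}
\end{equation}
Here $l_\sigma$ is a length function on $I\backslash X$, whose values we will not need. At $q=q_F$ the module becomes $S(X)^I$, and at $v=1$ it becomes $\C[I\backslash X]$.

Let $y_0$ be the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $f=1_{y_0}$. Consider the following relations on a vector $\xi$ of an $H_q$ module:
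\begin{align}
T_{2i-1}\xi&=q\xi &&(1\le i\le n),\tag{R1}\\
T_{2i-1}T_{2i}\xi&=T_{2i+1}T_{2i}\xi &&(1\le i<n),\tag{R2}\\
\theta_{2i-1}\xi&=q\theta_{2i}\xi &&(1\le i\le n).\tag{R3}
\end{align}

\begin{lemma}\label{frel}
The vector $f$ satisfies (R1)--(R3).
\end{lemma}

\begin{proof}
Relation (R1) holds because $s_{2i-1}$ fixes the orbit of $y_0$. For (R2), let $y_1=s_{2i}y_0$. The orbits $s_{2i-1}y_1$ and $s_{2i+1}y_1$ coincide. So by \eqref{rule}, $T_{2i-1}$ and $T_{2i+1}$ agree on $1_{y_1}$. They also agree on $f$, and $T_{2i}f$ is a combination of $f$ and $1_{y_1}$.

For (R3) we first show that $Iy_0=B(\fo)y_0$. Reduction modulo $u$ shows that a matrix in $Iy_0$ is integral and that its lower right minors of even size are units. For such a matrix, the elimination in Lemma \ref{gauss} uses the entries $(2n-1,2n)$, $(2n-3,2n-2)$, and so on. It therefore takes place in $B(\fo)$ and ends at $y_0$.

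Since $t_kB(\fo)t_k^{-1}\subset I$, we get $It_kIy_0=It_ky_0$. So at $q=q_F$ the vector $T_{t_k}f$ is a multiple of $1_{t_ky_0}$. This also holds in $M_q$. Indeed, by \eqref{rule} the coefficients of $T_{t_k}f$ are polynomials in $q-1$ with nonnegative coefficients, and such a polynomial vanishes at $q=q_F$ only if it is zero.

Let $k$ be odd. Then $s_k$ fixes the orbit of $t_ky_0$, so $T_k$ acts by $q$ on $\theta_1\cdots\theta_kf$. The element $\theta_1\cdots\theta_{k-1}$ is invertible and commutes with $T_k$, so $T_k$ acts by $q$ on $\theta_kf$. By \eqref{bern} and (R1),
\[
\theta_{k+1}f=qT_k^{-1}\theta_kT_k^{-1}f=q^{-1}\theta_kf.\qedhere
\]
\end{proof}

For $\lambda\in\Z^n$, put $\theta^\lambda=\theta_1^{\lambda_1}\theta_3^{\lambda_2}\cdots\theta_{2n-1}^{\lambda_n}$.

\begin{lemma}\label{span}
If $\xi$ satisfies (R1)--(R3), then $H_q\xi$ is spanned over $R$ by the vectors $T_w\theta^\lambda\xi$ with $w\in D$ and $\lambda\in\Z^n$.
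\end{lemma}

\begin{proof}
Let $\cH_r$ be the Hecke algebra of $S_r$, generated by $T_1,\dots,T_{r-1}$. We claim that $\cH_r\xi=\cH_{r-1}\xi$ for even $r\le 2n$. For $r=2$ this is (R1). For $r>2$ we start from the double coset decomposition
\[
\cH_{r-1}=\cH_{r-2}+\cH_{r-2}T_{r-2}\cH_{r-2}.
\]
By induction $\cH_{r-2}\xi=\cH_{r-3}\xi$, and $\cH_{r-3}$ commutes with $T_{r-2}$. Hence
\[
\cH_{r-1}\xi=\cH_{r-2}\,\xi+\cH_{r-2}\,T_{r-2}\xi .
\]
The element $T_{r-1}$ commutes with $\cH_{r-2}$. It sends $\xi$ to $q\xi$ and $T_{r-2}\xi$ to $T_{r-3}T_{r-2}\xi$. So it preserves $\cH_{r-1}\xi$, which proves the claim.

By \eqref{bern}, $\cH_r\Theta=\Theta\cH_r$ for every $r$. The words $c_k$ are the minimal coset representatives of $S_{2k-1}/S_{2k-2}$. So for $k\ge2$ the claim gives
\[
\cH_{2k}\Theta\xi=\cH_{2k-1}\Theta\xi=\sum_{c_k}T_{c_k}\cH_{2k-2}\Theta\xi ,
\]
and for $k=1$ it gives $\cH_2\Theta\xi=\Theta\xi$. Therefore $H_q\xi=\sum_{w\in D}T_w\Theta\xi$. By (R3), the vectors $\theta^\lambda\xi$ span $\Theta\xi$.
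\end{proof}

\begin{prop}\label{pres}
The module $M_q$ is presented by the generator $f$ and the relations (R1)--(R3). The vectors $T_w\theta^\lambda f$, with $w\in D$ and $\lambda\in\Z^n$, form an $R$ basis.
\end{prop}

\begin{proof}
Let $Q$ be the module with one generator and these relations. Lemma \ref{frel} gives a map $Q\to M_q$. It is onto, because $1_{sy}\in H_q1_y$ by \eqref{rule} and $W_{aff}$ is transitive on $I\backslash X$. By Lemma \ref{span}, it remains to show that the $T_w\theta^\lambda f$ are linearly independent.

At $v=1$ they become distinct basis vectors of $\C[I\backslash X]$. Indeed, the positions of the entries of the corresponding monomial matrix determine $w$, by Lemma \ref{words}, and their valuations then determine $\lambda$. As $M_q$ is free over $R$, a nontrivial linear relation could be divided by a power of $v-1$ so as to remain nontrivial at $v=1$. So there is none.
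\end{proof}

\section{The equivariant $K$-theory of $\Lambda$}\label{s6}

In this last section we filter the module $\cK$ of \eqref{action} and compare it with Proposition \ref{pres}.

For a matching $m$, let $J_m\subset\Theta$ be the ideal generated by the elements $\theta_a-q\theta_b$, for the pairs $\{a<b\}$ of $m$. The ring $\Theta/J_m$ is a Laurent polynomial ring over $R$, with one variable for each pair. In particular it is a domain, and $J_{m'}$ has nonzero image in it whenever $m'\ne m$.

\begin{prop}\label{filtration}
The groups $\cK_{\le d}=K^{G^\vee\times\C^\times}(\Lambda_{\le d})$ form a filtration of $\cK$ by $\Theta$ submodules, with
\[
\cK_{\le d}/\cK_{\le d-1}=\bigoplus_{\dim O_m=d}\Theta/J_m .
\]
The class $[\cO_{\ov\Lambda_m}]$ corresponds to $1\in\Theta/J_m$. The same holds for $K^{G^\vee}(\Lambda)$, with $v=1$.
\end{prop}

\begin{proof}
Take a point of $O_m$ with a normal basis. Its stabilizer consists of the pairs $(g,z)$ with $g$ upper triangular and $g\e=z^2\e g$. For a pair $\{a<b\}$, the $(b,a)$ entry of this equation reads $g_{bb}=z^2g_{aa}$. Every diagonal $g$ with this property occurs. So the stabilizer is an extension of the torus defined by these equations by a unipotent group. The bundle $L_k$ corresponds to the character $g_{kk}$. Hence $L_b\cong qL_a$ on $\Lambda_m$, and (K2) and (K3) give $K^{G^\vee\times\C^\times}(\Lambda_m)=\Theta/J_m$.

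Now apply (K1) to $\Lambda_{\le d-1}\subset\Lambda_{\le d}$. The connected components of the complement are the $\Lambda_m$ with $\dim O_m=d$. We must show that each boundary map $K_1^{G^\vee\times\C^\times}(\Lambda_m)\to\cK_{\le d-1}$ is zero. Its source is killed by $J_m$, since $L_b\cong qL_a$. By induction, its target is filtered by the domains $\Theta/J_{m'}$ with $m'\neq m$, so it has no nonzero element killed by $J_m$. The map is $\Theta$ linear, so it vanishes.

For $G^\vee$ alone, the same argument applies with $z=1$.
\end{proof}

\begin{proof}[Proof of part 4 of Theorem \ref{main}]
Let $\xi=[\cO_{\Lambda_0}]\in\cK$. Since $T_j$ acts by $q(1+U_j)$, Corollary \ref{georel} gives (R1) and (R2). Relation (R3) holds because $L_{2i}\cong qL_{2i-1}$ on $\Lambda_0$. By Proposition \ref{pres}, there is a map of $H_q$ modules $M_q\to\cK$ that sends $f$ to $\xi$.

Let $j$ be an ascent of $m$, let $d=\dim O_m$ and let $g\in\Theta$. We have $T_j\cK_{\le d-1}\subset\cK_{\le d}$. By \eqref{bern} and Lemma \ref{ascent},
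\[
T_j\,g\,[\cO_{\ov\Lambda_m}]\equiv q\,s_j(g)\,[\cO_{\ov\Lambda_{s_jm}}]\pmod{\cK_{\le d}} .
\]
Apply this along a word $w\in D$, as Lemma \ref{words} allows. We find that the leading term of $T_w\theta^\lambda\xi$ in the filtration is
\[
q^{\ell(w)}\,w(\theta^\lambda)\in\Theta/J_{wm_0}.
\]
The indices $w(1),w(3),\dots,w(2n-1)$ contain one member of each pair of $wm_0$. So for fixed $w$, these leading terms form an $R$ basis of $\Theta/J_{wm_0}$. As $w$ runs through $D$, every matching occurs once. Hence the map $M_q\to\cK$ takes a basis to a basis.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
Forgetting the $\C^\times$ action respects convolution. By Proposition \ref{filtration}, it identifies $K^{G^\vee}(\Lambda)$ with the specialization of $K^{G^\vee\times\C^\times}(\Lambda)$ at $v=1$. So part 4 gives $IM(K^{G^\vee}(\Lambda))\cong\C[I\backslash X]$.

Let $\iota$ be the automorphism of $W_{aff}$ that replaces $u$ by $u^{-1}$ in a monomial matrix. At $v=1$, the involution $IM$ is $w\mapsto sgn_f(w)\iota(w)$. Hence $K^{G^\vee}(\Lambda)\otimes sgn_f$ is isomorphic to the twist of $\C[I\backslash X]$ by $\iota$. Replacing $u$ by $u^{-1}$ in the representatives of Lemma \ref{gauss} identifies this twist with $\C[I\backslash X]$.
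\end{proof}

\end{document}
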